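\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\scU}{\mathscr{U}}
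\newcommand{\scB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Analyticity of periodic Burgers flow]{Analyticity and pure point structure of jointly stationary periodic Burgers flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic Burgers equation on the circle has one global solution $\scU_\theta$ for each value $\theta$ of the mean velocity. Dunlap and Gu showed that $\scU_\theta$ is differentiable in $\theta$. We prove that it is analytic in the strip $|\Im\theta|<\pi$, and that this strip is the maximal domain of analyticity whenever the noise has no smaller period. More precisely, at a fixed spacetime point, $\theta\mapsto\scU_\theta$ is almost surely a sum of $\tanh$ profiles whose centers are dense in $\R$. The results cover all spatially smooth, white-in-time, stationary Gaussian forcings, as well as the spacetime white noise.
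\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Let $\xi$ be a centered Gaussian noise on $\R\times\bT$, where $\bT=\R/\Z$, with covariance
\[
\EE[\xi(t,x)\xi(r,y)]=\delta(t-r)R(x-y).
\]
Assume for now that $R$ is smooth. We study the equation
\begin{equation}\label{e.burgers}
\partial_t u=\tfrac12\Delta u+\tfrac12\nabla(u^2)+\nabla\xi,\qquad t\in\R,\ x\in\bT.
\end{equation}
The solution started from a constant $\theta\in\R$ at time $-T$ converges, as $T\to\infty$, to a global solution $\scU_\theta(t,x)$ with spatial mean $\theta$ \cite{Sin91}. We write
\[
\scB_\theta(t,x)=\int_0^x\scU_\theta(t,y)dy
\]
for the associated Busemann function.

Dunlap and Gu \cite[Theorem 1.1]{DG23} proved that $\scU_\lambda-\scU_0=\int_0^\lambda\tilde g_\theta\, d\theta$, where $\tilde g_\theta$ is the stationary density of a particle diffusing in the drift $-\scU_\theta$. The purpose of this paper is to find the exact regularity of $\scU_\theta$ in $\theta$. Define
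\[
\bS=\{\theta\in\C:|\Im\theta|<\pi\},\qquad k(\theta)=\frac{1}{4\cosh^2(\theta/2)}.
\]

\begin{theorem}\label{t.main}
Fix $t\in\R$.

(i) Almost surely, $(\theta,x)\mapsto\scU_\theta(t,x)$ extends to a continuous function on $\bS\times\bT$ that is holomorphic in $\theta$. For all $x\in\bT$, $a\in\R$ and $|b|<\pi$, the derivative $\tilde g_\theta=\partial_\theta\scU_\theta(t,x)$ satisfies
\begin{equation}\label{e.harnack}
\tilde g_a>0,\qquad |\partial_a\tilde g_a|\le\tilde g_a,\qquad |\tilde g_{a+ib}|\le\frac{\tilde g_a}{\cos^2(b/2)}.
\end{equation}

(ii) Suppose that the minimal period of $R$ is $1$, and fix $x\in\bT$. Almost surely, there are a countable dense set $\{s_j\}\subset\R$ and weights $w_j>0$ such that, for all $\theta\in\bS$,
\begin{equation}\label{e.tanh}
\scU_\theta(t,x)-\scU_0(t,x)=\sum_j\frac{w_j}{2}\Big(\tanh\frac{\theta-s_j}{2}+\tanh\frac{s_j}{2}\Big).
\end{equation}
The random measure $\sum_jw_j\delta_{s_j}$ is stationary with intensity one. The function $\theta\mapsto\scU_\theta(t,x)$ has no analytic continuation across any point of $\partial\bS$. In particular, its Taylor series at every real point has radius of convergence exactly $\pi$.
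\end{theorem}

The hypothesis in (ii) is only a normalization. If $R$ has minimal period $1/d$, then $d^{-1}u(t/d^2,x/d)$ solves \eqref{e.burgers} with a noise of minimal period $1$, so the maximal strip is $|\Im\theta|<\pi d$. If $R$ is constant, then $\scU_\theta\equiv\theta$. Thus the theorem determines the domain of analyticity for every smooth $R$.

The second result describes the whole spatial profile of $\tilde g_\theta$ by a single random map from $\R$ to the circle.

\begin{theorem}\label{t.shock}
Suppose that the minimal period of $R$ is $1$, and fix $t\in\R$. The following statements hold almost surely.

(i) For a.e.\ $s\in\R$, as $e^\theta=-e^s+i\eps$ with $\theta\in\bS$ and $\eps\downarrow0$, the function $\exp\scB_\theta(t,\cdot)$ converges uniformly on $[0,1]$ to a real function $\phi_s$. This function changes sign exactly once, at a point $\zeta_s\in(0,1)$, and
\begin{equation}\label{e.shock}
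\int_0^x\tilde g_\theta(t,y)dy=\int_\R k(\theta-s)1_{\{\zeta_s\le x\}}ds,\qquad\theta\in\bS,\ x\in[0,1].
\end{equation}

(ii) After removing a null set of $s$, the map $\zeta$ takes each value at most countably often. For all nonempty open intervals $I\subset\R$ and $J\subset(0,1)$, the set $\{s\in I:\zeta_s\in J\}$ has positive measure. For all $x\in(0,1)$ simultaneously, $\partial\bS$ is a natural boundary of $\theta\mapsto\scB_\theta(t,x)$.
\end{theorem}

Since $k$ is the logistic density, \eqref{e.shock} says that, given the noise, $\tilde g_\theta(t,\cdot)$ is the density of $\zeta_{\theta+\Lambda}$, where $\Lambda$ is a standard logistic random variable.

\subsubsection*{The spacetime white noise}
When $R=\delta$, the solution $\scU_\theta$ is a distribution, while $\scB_\theta$ remains a continuous function. We regard this $R$ as having minimal period $1$.

\begin{theorem}\label{t.white}
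Let $\xi$ be a spacetime white noise and fix $t\in\R$. Almost surely, $\scB_\theta(t,\cdot)-\scB_0(t,\cdot)$ is continuously differentiable for every $\theta\in\R$. Theorems~\ref{t.main} and \ref{t.shock} hold with $\scU_\theta$ replaced by $\partial_x(\scB_\theta-\scB_0)$.
\end{theorem}

\subsection{Context}

The one-force-one-solution principle on the circle is due to Sinai \cite{Sin91}; see \cite{Ros22,GK21} for versions that include the white noise. The dependence on $\theta$ was studied in \cite{DG23}, where one derivative was obtained from exponential mixing. Corwin, Gu and Sorensen \cite{CGS24} then computed the joint law of $\{\scB_\theta\}$ for the white noise and constructed it as a continuous process, the periodic KPZ horizon. We use their formula in Section~\ref{s.white}. We are not aware of an earlier result on analyticity in $\theta$, or on the nature of the complex singularities, for either kind of noise.

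Our results are related to two others.
\begin{enumerate}
\item On the line, the Busemann process of the KPZ equation has a countable dense set of jumps in $\theta$ \cite{GRSS23}, in apparent contrast with the periodic case. Formula \eqref{e.tanh} shows that the periodic process is also built from a countable dense set of jumps, each smoothed by the same kernel $k$. On a circle of length $L$ the kernel is $Lk(L\,\cdot)$, which tends to a Dirac mass. This suggests a mechanism for the jumps on the line, but we prove nothing about $L\to\infty$.
\item For the inviscid equation with Poisson forcing, Dunlap \cite{Dun24} showed that the solution changes with $\theta$ only at the global shock, so that $\tilde g_\theta$ is replaced by a Dirac mass at that shock. Formula \eqref{e.shock} is an exact counterpart at positive viscosity, with $\zeta_s$ in the role of the global shock.
\end{enumerate}

The proof starts from the observation that $\exp\scB_\theta(t,x)$, for $x\in[0,1]$, is a Pick function of $z=e^\theta$. This is a form of total positivity on the cylinder, in the spirit of \cite{KM59,LP12}. The same threshold for the variation of the phase appears in the work of Pol\'a\v cik and \v Sver\'ak \cite{PS08} on the unforced complex Burgers equation on the line.

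We then treat this Pick function like the Weyl function of a random Schr\"odinger operator, and we borrow the outline of the argument from that subject. A gap between Lyapunov exponents, as in Furstenberg's theorem \cite{Fur63}, gives finite angular derivatives on the boundary. These give pure point spectrum, as in the criterion of Simon and Wolff \cite{SW86}. A rotation number argument, as in \cite{JM82}, excludes gaps in the spectrum. The fractional moment bounds in Section~\ref{s.gap} rest on Kolmogorov's inequality for conjugate functions; compare \cite{AM93}.

Our transfer operators are infinite dimensional, so we prove each of these steps directly. The main one is the gap estimate, Proposition~\ref{p.gap}. It bounds the free energy of two non-crossing polymers on the cylinder, a quantity also studied in the physics literature \cite{DL26}.

\begin{remark}
Theorem~\ref{t.main}(ii) concerns a fixed point $(t,x)$, and we do not exclude exceptional points. We do not compute the law of $\{(s_j,w_j)\}$. The method is specific to one space dimension.
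\end{remark}

\subsection{Organization of the paper}
Section~\ref{s.pick} constructs the analytic continuation. Section~\ref{s.gap} proves the gap estimate and deduces regularity on $\partial\bS$. Both sections apply to both kinds of noise. Theorems~\ref{t.main} and \ref{t.shock} are proved in Section~\ref{s.proof}, and Theorem~\ref{t.white} in Section~\ref{s.white}. The appendix collects standard facts on the stochastic heat equation.

\subsection*{Notations and conventions}
\begin{enumerate}
\item $\EE$ and $\PP$ refer to the noise, and $\E$ to auxiliary Brownian paths. The heat kernel on $\R$ is $q_t$, and $\|\cdot\|$ is the supremum norm on $[0,1]$.
\item We write $\theta=a+ib$ and $z=e^\theta$. For a zero-free holomorphic function on $\bS$ that is positive on $\R$, $\log$ is the branch that is real on $\R$, and $\arg=\Im\log$.
\item By stationarity, we prove the theorems for $t=0$. All times are integers, except inside PDE and Feynman--Kac arguments.
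\item A \emph{Pick function} is a holomorphic function $F$ on $\C\setminus(-\infty,0]$ that is real on $(0,\infty)$ and has $\Im F\ge0$ in the upper half-plane. We use the following classical facts \cite{Don74}. There are a unique $\beta\ge0$ and a unique measure $\rho$ on $[0,\infty)$ with
\begin{equation}\label{e.nev}
F(z)=F(1)+(z-1)\Big(\beta+\int\frac{\rho(d\lambda)}{(\lambda+1)(\lambda+z)}\Big).
\end{equation}
Hence, for $\Im z>0$,
\begin{equation}\label{e.julia}
|F'(z)|\le\frac{\Im F(z)}{\Im z}=\beta+\int\frac{\rho(d\lambda)}{|\lambda+z|^2}.
\end{equation}
If $F\not\equiv0$, it has finite nonzero nontangential limits a.e. We have $\eps|F(-\lambda+i\eps)|\to\rho(\{\lambda\})$ as $\eps\downarrow0$. For an open interval $J\subset(0,\infty)$, $\rho(J)=0$ if and only if $F$ continues analytically across $-J$ with real values. On $(0,\infty)$, the measure $\rho$ depends vaguely continuously on $F$.
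\end{enumerate}

\section{From Burgers to Pick functions}\label{s.pick}

\subsection{The propagator with a complex slope}
Let $\cZ_{t,r}(x,y)$ be the propagator of the It\^o equation $\partial_tZ=\frac12\Delta Z+Z\xi$ on $\R$, with $\xi$ extended periodically. For $\theta\in\C$, define a kernel on $\bT^2$ by
\begin{equation}\label{e.defG}
\G^\theta_{t,r}(x,y)=e^{-\theta^2(t-r)/2}\sum_{j\in\Z}\cZ_{t,r}(x,y+j)e^{\theta(y+j-x)}.
\end{equation}
For periodic $\varphi$, the propagator maps $e^{\theta x}\varphi$ to $e^{\theta^2(t-r)/2}e^{\theta x}\G^\theta_{t,r}\varphi$. For a family of kernels $G=(G^\theta)$, we write $M(G)=\max G^0$ and $m(G)=\min G^0$. The next lemma is standard and is proved in the appendix.

\begin{lemma}\label{l.basic}
(a) The kernel $\G^\theta_{t,r}(x,y)$ is jointly continuous, entire in $\theta$, and positive for real $\theta$. It satisfies $\G^\theta_{t,r'}\G^\theta_{r',r}=\G^\theta_{t,r}$. For fixed $t>r$ we have $|\G^\theta_{t,r}|\le\Xi e^{C(1+|\theta|^2)}$, where $\Xi$ and $1/m(\G_{t,r})$ have all moments. For $t-r\geq2$,
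\begin{equation}\label{e.ratio}
\frac Mm(\G_{t,r})\le\frac Mm(\G_{t,t-1})\cdot\frac Mm(\G_{r+1,r}).
\end{equation}

(b) For each $a\in\R$, jointly in all variables,
\begin{equation}\label{e.shear}
\{\G^{\theta+a}_{t,r}(x-at,y-ar)\}\law\{\G^\theta_{t,r}(x,y)\}.
\end{equation}

(c) Almost surely, as $T\to\infty$,
\[
\theta x+\log\G^\theta_{t,-T}(x,y)-\log\G^\theta_{t,-T}(0,y)\to\scB_\theta(t,x),
\]
uniformly in $x,y\in[0,1]$ and locally uniformly in $\theta\in\R$.
\end{lemma}

\subsection{A maximum principle for two particles}
Let $\cO=\{(x,x')\in\R^2:x<x'<x+1\}$. For a complex function $\psi$, put
\[
W[\psi](x,x')=\Im\big(\overline{\psi(x)}\psi(x')\big).
\]
For $0<b<\pi$, let $\mathcal C_\theta$ be the set of continuous $\psi\not\equiv0$ such that $\psi(x+1)=e^\theta\psi(x)$ and $W[\psi]\ge0$ on $\cO$. Finally, with $\cZ=\cZ_{t,r}$, define
\begin{equation}\label{e.defK}
\cK_{t,r}(x,x';y,y')=\sum_{j\in\Z}\big[\cZ(x,y+j)\cZ(x',y'-j)-\cZ(x,y'+j)\cZ(x',y-j)\big].
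\end{equation}

\begin{lemma}\label{l.max}
Let $R$ be smooth. Almost surely, $\cK_{t,r}>0$ on $\cO\times\cO$, and for all $\theta$ with $0<b<\pi$, all $\psi\in\mathcal C_\theta$ and all $(x,x')\in\cO$,
\begin{equation}\label{e.wedge}
W[\cZ_{t,r}\psi](x,x')\ge\int_\cO\cK_{t,r}(x,x';y,y')W[\psi](y,y')dydy'>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $X(t,x)=\int_r^t\xi(\ell,x)d\ell-\frac12R(0)(t-r)$. By It\^o's formula, $v=e^{-X}\cZ_{t,r}\psi$ solves $\partial_tv=Lv$, where
\[
L=\tfrac12\partial_x^2+X_x\partial_x+\tfrac12(X_{xx}+X_x^2).
\]
The coefficients are real, smooth and periodic in $x$, and H\"older continuous in $t$, so the classical theory \cite{Fri64} applies pathwise.

The function $w=W[v]$ solves $\partial_tw=(L_x+L_{x'})w$ and grows at most exponentially. On the two sides of $\cO$,
\[
w(x,x)=0,\qquad w(x,x+1)=|v(x)|^2\Im e^\theta\ge0.
\]
By the maximum principle, $w$ dominates the solution in $\cO$ with initial data $W[\psi]$ and zero boundary data.

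The operator $L_x+L_{x'}$ commutes with the reflections $(x,x')\mapsto(x',x)$ and $(x,x')\mapsto(x'-1,x+1)$ in the sides of $\cO$. By the method of images, its Dirichlet kernel is $e^{-X(t,x)-X(t,x')}\cK_{t,r}$. This kernel is positive by the strong maximum principle. Finally, $W[\psi]\not\equiv0$ in $\cO$, because its boundary value $|\psi(x)|^2\Im e^\theta$ is not identically zero.
\end{proof}

\begin{proposition}\label{p.zerofree}
For either noise, the following holds almost surely. We have $\G^\theta_{t,r}(x,y)\ne0$ for all $\theta\in\bS$ and all $x,y$. If $0\le b<\pi$, then
\[
x\mapsto bx+\arg\G^\theta_{t,r}(x,y)\quad\text{and}\quad y\mapsto by-\arg\G^\theta_{t,r}(x,y)
\]
are nondecreasing. In particular, the periodic function $\arg\G^\theta_{t,r}$ oscillates by at most $b$ in each variable.
\end{proposition}

\begin{proof}
Let $R$ be smooth, and let $\varphi\ge0$ be continuous, periodic and not identically zero. Then $e^{\theta x}\varphi\in\mathcal C_\theta$ for $0<b<\pi$. By Lemma~\ref{l.max}, $W[e^{\theta\cdot}\G^\theta\varphi]>0$ on $\cO$. Hence $\G^\theta\varphi(x)\neq0$ for such $\theta$. By conjugation, and by positivity for real $\theta$, this holds on all of $\bS$. The positivity of $W$ near the diagonal also shows that $bx+\arg\G^\theta\varphi(x)$ is increasing.

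Let $\varphi\to\delta_y$. The limit $\G^\theta(x,y)$ is positive for real $\theta$, so it is zero-free in $\bS$ by Hurwitz's theorem. The monotonicity in $x$ passes to the limit.

Transposing $\cZ_{t,r}$ preserves its law and turns $\G^\theta(x,y)$ into $\G^{-\theta}(y,x)$. Together with conjugation, this gives the monotonicity in $y$.

For the white noise, mollify in space. By (Z3) in the appendix, there is a sequence along which, almost surely, the mollified kernels converge at all rational $x,y$, locally uniformly in $\theta$. Hurwitz's theorem gives the claims at rational points. Continuity and a second use of Hurwitz's theorem give them at all points.
\end{proof}

\subsection{Continuation of the global solution}

\begin{proposition}\label{p.cont}
Almost surely, $\scB_\theta(t,x)$ extends to a continuous function of $(\theta,x)\in\bS\times\R$ that is holomorphic in $\theta$. It satisfies $\scB_\theta(t,x+1)=\scB_\theta(t,x)+\theta$, and $\Im\scB_\theta(t,\cdot)$ is nondecreasing when $b\ge0$. For $x\in[0,1]$,
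\begin{equation}\label{e.kappa}
\partial_\theta\scB_\theta(t,x)=\int_\R k(\theta-s)\kappa_x(s)ds,
\end{equation}
where $\pi\kappa_x(s)\in[0,\pi]$ is the nontangential limit of $\Im\scB_\theta(t,x)$ at $s+i\pi$.
\end{proposition}

\begin{proof}
Take $y=0$ and $x\in[0,1]$ in Lemma~\ref{l.basic}(c). By Proposition~\ref{p.zerofree}, the approximating functions are holomorphic in $\bS$, and their imaginary parts lie between $0$ and $b$. They converge on $\R$, uniformly in $x$. By Vitali's theorem they converge locally uniformly in $\bS$, uniformly in $x$. This gives all the claims except \eqref{e.kappa}.

On $\{0<b<\pi\}$, the function $\Im\scB_\theta(t,x)$ is bounded and harmonic, and it vanishes at $b=0$. Its Poisson representation is
\[
\Im\scB_\theta(t,x)=\int_\R\Im\Big(\frac12\tanh\frac{\theta-s}{2}\Big)\kappa_x(s)ds.
\]
Differentiating gives \eqref{e.kappa}.
\end{proof}

It follows that, for $x\le x'\le x+1$,
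\[
F^t_{x,x'}(z):=\exp\big(\scB_\theta(t,x')-\scB_\theta(t,x)\big)
\]
is a zero-free Pick function, and so is its logarithm. We abbreviate $F_x=F^0_{0,x}$.

We also use the periodic function $f_\theta(t,x)=\exp(\scB_\theta(t,x)-\theta x)$, for which $f_\theta(t,0)=1$. By Lemma~\ref{l.basic}(c) for real $\theta$, and then by continuation,
\begin{equation}\label{e.cocycle}
\G^\theta_{t,r}f_\theta(r,\cdot)=c^\theta_{t,r}f_\theta(t,\cdot),\qquad c^\theta_{t,r}=\int_0^1\G^\theta_{t,r}(0,y)f_\theta(r,y)dy.
\end{equation}
Proposition~\ref{p.cont} and \eqref{e.cocycle} at $\theta=0$ give
\begin{equation}\label{e.fbound}
|\arg f_\theta|\le|b|,\qquad|\log f_\theta(t,x)|\le C(\theta)+\log\frac Mm(\G_{t,t-1}),
\end{equation}
where $C(\theta)$ is deterministic and locally bounded on $\bS$. The identity \eqref{e.shear} extends jointly to $f$, with $f_{\theta+a}(t,x-at)/f_{\theta+a}(t,-at)$ in place of $f_\theta(t,x)$.

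For $b\geq0$, the argument of the integrand in \eqref{e.cocycle} is a difference of two nondecreasing functions of $y$, each of which increases by $b$ on $[0,1]$. Thus the integrand stays in a sector of opening $b<\pi$, and this sector contains $\G^\theta_{t,r}(0,0)$. We conclude that
\begin{equation}\label{e.argc}
c^\theta_{t,r}\ne0,\qquad\big|\arg c^\theta_{t,r}-\arg\G^\theta_{t,r}(0,0)\big|\le|b|,\qquad\theta\in\bS.
\end{equation}

\section{A gap at the boundary of the strip}\label{s.gap}

In this section the minimal period of $R$ is $1$. At $\theta=i\pi$ the propagator acts on real antiperiodic functions. Without noise, the two leading modes $\cos\pi x$ and $\sin\pi x$ decay at the same rate. We show that the noise separates the two rates.

For a family $G=(G^\theta)$ of kernels on $\bT^2$, define $N_\theta(G)=\max|G^\theta|$ and
\[
D_\theta(G)=\max_{x,x',y,y'}\big|G^\theta(x,y)G^\theta(x',y')-G^\theta(x,y')G^\theta(x',y)\big|.
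\]
Under composition, $N_\theta$ and $D_\theta$ are submultiplicative, the latter by the Cauchy--Binet formula, and $m$ is supermultiplicative.

\begin{proposition}\label{p.gap}
There is an integer $n\geq1$ such that
\[
\EE\log D_{i\pi}(\G_{n,0})<2\,\EE\log m(\G_{n,0}).
\]
\end{proposition}

\subsection{A subadditive functional}
Let $\eta(ds)=ds/(2\pi\cosh(s/2))$. This is the harmonic measure of $\bS$ seen from $0$, with the two boundary lines identified by conjugation. Define
\[
\begin{aligned}
\cH(G)&=\int\log N_{s+i\pi}(G)\,\eta(ds)-\log m(G),\\
\cJ(G)&=\int\log D_{s+i\pi}(G)\,\eta(ds)-2\log m(G)\in[-\infty,\infty).
\end{aligned}
\]
The functional $\cJ$ is subadditive under composition, is unchanged when $G$ is multiplied by a positive constant, and satisfies $\cJ\le\log2+2\cH$. By \eqref{e.shear}, the law of $D_{s+i\pi}(\G_{n,0})$ does not depend on $s$. So Proposition~\ref{p.gap} states that $\EE\cJ(\G_{n,0})<0$ for some $n$.

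\begin{lemma}\label{l.poisson}
Almost surely, $G=\G_{n,0}$ satisfies
\begin{equation}\label{e.outer}
\int\log|G^{s+i\pi}(0,0)|\,\eta(ds)=\log G^0(0,0)
\end{equation}
and, for all $x,y$,
\begin{equation}\label{e.kolm}
\int\Big|\frac{G^{s+i\pi}(x,y)}{G^{s+i\pi}(0,0)}\Big|^{1/6}\eta(ds)\le2\Big(\frac{G^0(x,y)}{G^0(0,0)}\Big)^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.basic}(a) and Proposition~\ref{p.zerofree}, for a large random $C$ the function
\[
v(\theta)=C(1+2\pi^2+\Re\theta^2)-\log|G^\theta(0,0)|
\]
is positive and harmonic in $\bS$. Consider its Herglotz representation. There is no singular part on $\partial\bS$, since $v$ is continuous there apart from isolated logarithmic singularities. A mass at $\pm\infty$ would make $v(a)$ grow at least like $e^{|a|/2}$ in that direction. This is excluded by $G^a(0,0)\ge e^{-na^2/2}\cZ_{n,0}(0,0)$. Hence $v$ is the Poisson integral of its boundary values. The same is true of $\Re\theta^2$, and \eqref{e.outer} follows.

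The function $Q(\theta)=G^\theta(x,y)/G^\theta(0,0)$ has $|\arg Q|\le2\pi$ in $\bS$, so $\Re Q^{1/6}\ge\frac12|Q|^{1/6}$. A positive harmonic function dominates the Poisson integral of its boundary values. Applied to $\Re Q^{1/6}$, this gives \eqref{e.kolm}.
\end{proof}

\begin{lemma}\label{l.upper}
We have $C_0:=\sup_{n\ge1}\EE\,\cJ(\G_{n,0})^+<\infty$.
\end{lemma}

\begin{proof}
By \eqref{e.outer}, $\cH(\G_{n,0})\ge0$, so it suffices to bound $\EE\cH(\G_{n,0})$. This expectation is finite for each $n$ by Lemma~\ref{l.basic}(a).

Write $\G_{n+2,0}=AGA'$, where $A$ and $A'$ are propagators over unit time and $G=\G_{n+1,1}$. For every $\theta$,
\[
N_\theta(AGA')\le N_\theta(A)N_\theta(A')N_\theta(G)^{5/6}\iint|G^\theta(x,y)|^{1/6}dxdy.
\]
Lemma~\ref{l.poisson} and Jensen's inequality give
\[
\int\log\Big(\iint|G^{s+i\pi}(x,y)|^{1/6}dxdy\Big)\eta(ds)\le\log2+\frac16\log M(G).
\]
Since $m$ is supermultiplicative, we obtain
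\[
\cH(AGA')\le\cH(A)+\cH(A')+\frac56\cH(G)+\log2+\frac16\log\frac Mm(G).
\]
By \eqref{e.ratio}, $\EE\cH(\G_{n+2,0})\le\frac56\EE\cH(\G_{n,0})+C$ with $C$ independent of $n$. The lemma follows.
\end{proof}

\subsection{Bottlenecks and proof of Proposition~\ref{p.gap}}
A strong potential with a single maximum makes the propagator nearly of rank one. This is where we use the minimal period.

\begin{lemma}\label{l.neck}
For every $L>0$, $\PP[\cJ(\G_{3,0})<-L]>0$.
\end{lemma}

\begin{proof}
Let $v=R$ in the smooth case and $v(x)=\cos2\pi x$ in the white case. If $R(x)=R(0)$, then $x$ is a period of $R$. So in both cases $v$ has a unique maximum on $\bT$, at $0$.

For $\alpha>0$ and $\eps\in(0,1)$, the function $\eps^{-1}1_{[1,1+\eps]}(t)\alpha v(x)$ is in the Cameron--Martin space of $\xi$. Adding it to $\xi$ therefore gives an equivalent law. Denote the resulting propagators by a superscript $\eps$.

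In the Feynman--Kac formula for $\cZ_{2,1}(x,y)$, the shift multiplies the weight of a Brownian bridge $B$ from $x$ to $y$ by $\exp(\frac\alpha\eps\int_{1-\eps}^1v(B_\ell)d\ell)$. Hence $|\log(\cZ^\eps_{2,1}/\cZ_{2,1})|\le\alpha\|v\|$, and
\[
\EE\big|\cZ^\eps_{2,1}(x,y)-\cZ_{2,1}(x,y)e^{\alpha v(y)}\big|\le q_1(x-y)\,\E\Big|e^{\frac\alpha\eps\int_{1-\eps}^1v(B_\ell)d\ell}-e^{\alpha v(y)}\Big|.
\]
Both bounds pass to the white noise by mollification and Fatou's lemma.

Thus, along a sequence $\eps\to0$, almost surely $\G^{\theta,\eps}_{2,1}(x,y)\to\G^\theta_{2,1}(x,y)e^{\alpha v(y)}$ in $L^1(\bT^2)$ for every $\theta$. Composing with $\G_{3,2}$ and $\G_{1,0}$, we see that $\G^{\theta,\eps}_{3,0}$ converges uniformly on $\bT^2$ to
\[
G^\theta_\alpha(x,y)=\int_\bT\G^\theta_{3,1}(x,w)e^{\alpha v(w)}\G^\theta_{1,0}(w,y)dw.
\]
Uniformly in $\eps$, we have $\log D_{s+i\pi}(\G^\eps_{3,0})\le C(1+s^2)$ with a random $C$. By Fatou's lemma, $\limsup_\eps\cJ(\G^\eps_{3,0})\le\cJ(G_\alpha)$.

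As $\alpha\to\infty$, the kernel $G_\alpha^\theta/\int_\bT e^{\alpha v}$ converges uniformly to $\G^\theta_{3,1}(x,0)\G^\theta_{1,0}(0,y)$. The limit has $D_\theta=0$ and $m>0$. A second use of Fatou's lemma gives $\cJ(G_\alpha)\to-\infty$ almost surely. Choosing first $\alpha$ and then $\eps$, we get $\PP[\cJ(\G^\eps_{3,0})<-L]>0$. The equivalence of the two laws concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.gap}]
Fix $L>2C_0$. The events $A_j=\{\cJ(\G_{3j,3j-3})<-3L\}$ are independent, with a common probability $p>0$. Put $\cJ_n=\cJ(\G_{3n,0})$. On $A_j$, for $1\le j\le n$, subadditivity gives
\[
\cJ_n\le\cJ(\G_{3n,3j})^++\cJ(\G_{3j-3,0})^+-3L,
\]
where a term over an empty time interval is omitted. The first two terms are independent of $A_j$. By Markov's inequality, $\PP[\{\cJ_n>-L\}\cap A_j]\le pC_0/L$. Averaging over $j$,
\[
\EE\Big[1_{\{\cJ_n>-L\}}\frac1{np}\sum_{j=1}^n1_{A_j}\Big]\le\frac{C_0}{L}.
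\]
The second factor tends to $1$ in $L^1$, so $\limsup_n\PP[\cJ_n>-L]\le C_0/L$. Therefore
\[
\limsup_{n\to\infty}\EE\cJ_n\le C_0-L(1-C_0/L)=2C_0-L<0.\qedhere
\]
\end{proof}

\subsection{Regularity on the boundary}
Define
\[
\Gamma(s)=\sup_{x\in[0,1]}\sup_{\eps>0}\frac{\Im F_x(-e^s+i\eps)}{\eps}.
\]

\begin{proposition}\label{p.reg}
Almost surely, $\Gamma(s)<\infty$ for a.e.\ $s\in\R$.
\end{proposition}

\begin{proof}
By \eqref{e.shear}, $\{e^{-ax}F_x(e^az)\}_{x,z}\law\{F_x(z)\}_{x,z}$. By Fubini's theorem it suffices to prove that $\Gamma(0)<\infty$ almost surely. Take $n$ from Proposition~\ref{p.gap}, and write $G=\G_{0,-n}$, $c_\theta=c^\theta_{0,-n}$ and $D=D_{i\pi}(G)$.

\emph{Step 1: the growth rate.} We claim that
\begin{equation}\label{e.growth}
\EE\log|c_{ib}|\ge\EE\log m(G),\qquad0\le b<\pi.
\end{equation}
By \eqref{e.fbound}, $\log\|f_\theta(t,\cdot)\|$ is integrable. By \eqref{e.cocycle} and stationarity in time,
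\[
\EE\log|c_\theta|=\EE\log\frac{\|G^\theta f_\theta(-n,\cdot)\|}{\|f_\theta(-n,\cdot)\|}.
\]
The right side depends only on $b$, by \eqref{e.shear}. The left side is subharmonic in $\theta$ and invariant under conjugation. Hence it is a convex even function of $b$, and it is smallest at $b=0$. There, $c_0\min f_0(0,\cdot)\ge m(G)\min f_0(-n,\cdot)$, which gives \eqref{e.growth}.

\emph{Step 2: tightness.} The function $\theta\mapsto\EE f_\theta(0,x)^{1/3}$ is holomorphic in $\bS$ by \eqref{e.fbound}. It is constant on $\R$ by \eqref{e.shear}, so it is constant on $\bS$. Since $|\arg f_\theta|\le\pi$,
\[
\EE|f_\theta(0,x)|^{1/3}\le2\Re\EE f_\theta(0,x)^{1/3}=2\,\EE f_0(0,x)^{1/3}\le C.
\]
From \eqref{e.cocycle},
\[
|c_{ib}|\,\|f_{ib}(0,\cdot)\|\le N_{ib}(G)\,\|f_{ib}(-n,\cdot)\|^{2/3}\int_0^1|f_{ib}(-n,y)|^{1/3}dy.
\]
Take logarithms and expectations, and use \eqref{e.growth}. This shows that the nonnegative variables $\log\|f_{ib}(0,\cdot)\|$ are bounded in $L^1$ for $0\le b<\pi$. Since $|c_{ib}|\le N_{ib}(G)\|f_{ib}(-n,\cdot)\|$, another use of \eqref{e.growth} shows that $\log|c_{ib}|$ is bounded in $L^1$. In particular, $\|f_{ib}(t,\cdot)\|$ and $|c_{ib}|^{-1}$ are tight.

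\emph{Step 3: a recursion.} Let $\eps=\pi-b\in(0,1)$ and $\psi_t(x)=e^{ibx}f_{ib}(t,x)$. Define
\[
Y_t=\max_{[0,1]^2}|W[\psi_t]|+\eps\|\psi_t\|^2,\qquad V^b_t=\eps/Y_t\in(0,1].
\]
We have $c_{ib}\psi_0=A_b\psi_{-n}$, where $A_b(x,y)=e^{ib(x-y)}G^{ib}(x,y)$ on $[0,1]^2$. The kernel $A_\pi$ is real, by \eqref{e.defG}. Hence, for any $\psi$,
\[
W[A_\pi\psi](x,x')=\iint_{y<y'}\big[A_\pi(x,y)A_\pi(x',y')-A_\pi(x,y')A_\pi(x',y)\big]W[\psi](y,y')dydy',
\]
and so $\max|W[A_\pi\psi]|\le D\max|W[\psi]|$. By Lemma~\ref{l.basic}(a) and Cauchy's estimate, $|A_b|\le C\Xi$ and $|A_b-A_\pi|\le C\Xi\eps$. It follows that
\[
|c_{ib}|^2Y_0\le DY_{-n}+H\eps\|\psi_{-n}\|^2,
\]
where $H$ is integrable and does not depend on $b$. Dividing by $Y_{-n}$,
\begin{equation}\label{e.rec}
|c_{ib}|^2\frac{V^b_{-n}}{V^b_0}\le D+H\min\big\{1,V^b_{-n}\|\psi_{-n}\|^2\big\}.
\end{equation}

\emph{Step 4: conclusion.} Choose $b_j\uparrow\pi$ such that $V_0^{b_j}$ converges weakly in $L^2(\PP)$ to some $V\ge0$. Let $\tau$ be the shift of the noise by $n$ units of time, so that $V^{b}_{-n}=V_0^b\circ\tau$.

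On the event $\{V=0\}$, we have $V_0^{b_j}\to0$ in probability. By \eqref{e.rec} and the tightness of $|c_{ib}|^{-1}$, also $V_{-n}^{b_j}\to0$ in probability on this event. Thus $V\circ\tau=0$ on $\{V=0\}$. Since $\tau$ is ergodic, $\PP[V=0]\in\{0,1\}$.

Suppose that $V=0$ almost surely. By Step 2, the minimum in \eqref{e.rec} tends to $0$ in probability. The variables $\log V_0^b$ and $\log V^b_{-n}$ are integrable and have the same mean. Taking logarithms and expectations in \eqref{e.rec}, and using \eqref{e.growth} and Fatou's lemma, we get $2\EE\log m(G)\le\EE\log D$. This contradicts Proposition~\ref{p.gap}.

Hence $V>0$ almost surely, which forces $\limsup_jV_0^{b_j}>0$ almost surely. Since $\psi_0(0)=1$, we have $\Im F_x(e^{ib})\le Y_0$ for all $x\in[0,1]$. Let $(\beta_x,\rho_x)$ represent $F_x$ as in \eqref{e.nev}. By \eqref{e.julia} and Fatou's lemma,
\[
\Gamma(0)=\sup_{x\in[0,1]}\Big(\beta_x+\int\frac{\rho_x(d\lambda)}{(\lambda-1)^2}\Big)\le\liminf_{j\to\infty}\frac1{V_0^{b_j}}<\infty.\qedhere
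\]
\end{proof}

\begin{lemma}\label{l.zeta}
Almost surely, there is a set $\Sigma\subset\R$ of full measure with the following properties. For $s\in\Sigma$, $F_x(-e^s+i\eps)$ converges as $\eps\downarrow0$, uniformly in $x\in[0,1]$, to a real continuous function $\phi_s(x)$. This function changes sign exactly once, at a point $\zeta_s\in(0,1)$, and $\kappa_x(s)=1_{\{\zeta_s\le x\}}$ for rational $x$. For every $x$, the set $\{s\in\Sigma:\zeta_s=x\}$ is at most countable.
\end{lemma}

\begin{proof}
If $\Gamma(s)<\infty$, then \eqref{e.julia} gives $|F_x'(-e^s+i\eps)|\le\Gamma(s)$. So the limit exists, and
\begin{equation}\label{e.lip}
|F_x(-e^s+i\eps)-\phi_s(x)|\le\Gamma(s)\eps,\qquad x\in[0,1].
\end{equation}
The limit is real because $\Im F_x(-e^s+i\eps)\le\Gamma(s)\eps$. We have $\phi_s(0)=1$ and $\phi_s(1)=-e^s$.

Let $\Sigma$ be the set of $s$ with $\Gamma(s)<\infty$ such that, for every rational $x\in[0,1]$, the limit $\kappa_x(s)$ exists and $\phi_s(x)\ne0$. It has full measure. For $s\in\Sigma$ and rational $x$ we have $\kappa_x(s)=1_{\{\phi_s(x)<0\}}$, and this is nondecreasing in $x$. Hence there is a point $\zeta_s$ such that $\phi_s>0$ at the rationals to its left and $\phi_s<0$ at those to its right. By continuity $\phi_s(\zeta_s)=0$.

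If $\zeta_s=x$, then \eqref{e.lip} gives $\eps|F_x(-e^s+i\eps)|^{-1}\ge1/\Gamma(s)$. So $e^s$ is an atom of the measure of the Pick function $-1/F_x$. That measure has at most countably many atoms.
\end{proof}

\section{Proof of Theorems~\ref{t.main} and \ref{t.shock}}\label{s.proof}

In this section $R$ is smooth. Smoothness is used only to verify the properties (H1) and (H2) below, and the white noise will need only new proofs of these.

\subsection{The derivative in space}\label{s.der}
The first property is the following.
\begin{itemize}
\item[(H1)] Almost surely, $\scB_\theta(t,\cdot)-\scB_0(t,\cdot)$ is $C^1$ for each rational $\theta$, and its derivative is positive for $\theta=1$.
\end{itemize}
For smooth $R$, the regularity follows from \eqref{e.cocycle}. The difference $\scU_1-\scU_0$ is nonnegative by \eqref{e.kappa}, has integral $1$, and solves a linear parabolic equation. It is therefore positive by the strong maximum principle.

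For $0<x'-x\le1$, consider the Pick functions
\[
\frac{\log F^0_{x,x'}(z)-\log F^0_{x,x'}(1)}{x'-x}.
\]
They vanish at $z=1$ and are uniformly bounded at $z=e$, by (H1). By \eqref{e.nev}, they form a normal family. As $x,x'\to x_0$, they converge at $z=e^\theta$ for every rational $\theta$, and hence locally uniformly. Thus
\[
P_x(z):=\partial_x\big(\scB_\theta(0,x)-\scB_0(0,x)\big)
\]
exists for all $\theta\in\bS$, is jointly continuous, and is a nonconstant Pick function of $z$.

We have $\tilde g_\theta(0,x)=zP_x'(z)$. Differentiating \eqref{e.nev} and substituting $\lambda=e^s$, we get
\begin{equation}\label{e.repg}
\tilde g_\theta(0,x)=c_+(x)e^\theta+c_-(x)e^{-\theta}+\int_\R k(\theta-s)\mu_x(ds).
\end{equation}
Here $c_\pm\ge0$, and $\mu_x$ is the measure of $P_x$ on $(0,\infty)$, written in the variable $s$ and multiplied by $e^{-s}$. For real $a$,
\[
|k'(a)|\le k(a),\qquad|k(a+ib)|=\frac1{2(\cosh a+\cos b)}\le\frac{k(a)}{\cos^2(b/2)}.
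\]
The functions $e^{\pm\theta}$ satisfy the same two inequalities. This proves Theorem~\ref{t.main}(i).

\subsection{The measure is pure point}\label{s.pp}
From now on the minimal period is $1$. Formula \eqref{e.kappa} and Lemma~\ref{l.zeta} give \eqref{e.shock} for rational $x$. Continuity and monotonicity in $x$ extend it to all $x$. This proves Theorem~\ref{t.shock}(i).

Integrate \eqref{e.repg} in $x$ and compare with \eqref{e.shock}. By the uniqueness in \eqref{e.nev}, $c_\pm(x)=0$ for a.e.\ $x$, and
\begin{equation}\label{e.disint}
\mu_x(ds)\,dx=\delta_{\zeta_s}(dx)\,ds\qquad\text{on }\R\times[0,1].
\end{equation}
Thus, for a.e.\ $x$, the measure $\mu_x$ is carried by $\{s\in\Sigma:\zeta_s=x\}$. This set is at most countable by Lemma~\ref{l.zeta}.

The law of $(c_\pm(x),\mu_x)$ does not depend on $x$. Therefore, for each fixed $x$, almost surely $c_\pm(x)=0$ and $\mu_x=\sum_jw_j\delta_{s_j}$. Integrating \eqref{e.repg} in $\theta$ gives \eqref{e.tanh}. The measure $\mu_x$ is stationary by \eqref{e.shear}. It has intensity one because $\int_0^1\mu_x\,dx$ is Lebesgue measure, by \eqref{e.disint}.

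\subsection{The atoms are dense}\label{s.dense}
For an integer $T\ge1$, put
\[
\psi_\theta=\exp\scB_\theta(-T,\cdot),\qquad\hat c(\theta)=e^{T\theta^2/2}c^\theta_{0,-T}.
\]
Then $\psi_\theta\in\mathcal C_\theta$ for $0<b<\pi$, and
\begin{equation}\label{e.evolve}
\cZ_{0,-T}\psi_\theta=\hat c(\theta)\exp\scB_\theta(0,\cdot).
\end{equation}
The second property concerns a random Pick function $P$.
\begin{itemize}
\item[(H2)] Almost surely, for every $T\geq1$ there is $\sigma\in(0,\frac14)$ such that, whenever $0<b<\pi$,
\[
|\hat c(\theta)|^2\Im P(z)\ge\sigma\int_0^\sigma\int_{1/2}^{1/2+\sigma}W[\psi_\theta](y,y')dy'dy.
\]
\end{itemize}
For smooth $R$, it holds with $P=P_0$. Indeed, apply \eqref{e.wedge} to $\psi_\theta$ at the point $(0,x')$, divide by $x'$, and let $x'\downarrow0$. By \eqref{e.evolve}, the left side tends to $|\hat c(\theta)|^2\Im P_0(z)$. The kernel tends to $\partial_{x'}\cK_{0,-T}(0,0;y,y')$. This limit does not depend on $\theta$, is continuous in $(y,y')\in\cO$, and is positive by Hopf's boundary lemma.

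\begin{proposition}\label{p.dense}
Assume (H1), and let $P$ satisfy (H2). Almost surely, the measure of $P$ charges every nonempty open subinterval of $(0,\infty)$.
\end{proposition}

The proof compares $P$ with the entire function
\[
\Theta_T(\theta)=\sum_{j\in\Z}\cZ_{0,-T}(0,j)e^{\theta j}=e^{T\theta^2/2}\G^\theta_{0,-T}(0,0).
\]
It is $2\pi i$-periodic, zero-free in $\bS$, and real on $\R+i\pi$.

\begin{lemma}\label{l.zeros}
Almost surely, for every nonempty open interval $I$, the function $\Theta_T$ has a zero on $I+i\pi$ for all large $T$.
\end{lemma}

\begin{proof}
By Kingman's subadditive theorem, $T^{-1}\log M(\G_{0,-T})$ converges almost surely to a finite constant $\gamma$. By \eqref{e.ratio}, so does $T^{-1}\log m(\G_{0,-T})$. By \eqref{e.shear}, it follows that $T^{-1}\log\Theta_T(a)\to\gamma+a^2/2$ for every rational $a$.

Since $|\Theta_T(\theta)|\le\Theta_T(a)$ and $\log\Theta_T$ is convex on $\R$, the functions $h_T=T^{-1}\log|\Theta_T|$ are locally uniformly bounded above on $\C$. By Vitali's theorem,
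\[
h_T(\theta)\to\gamma+(a^2-b^2)/2,\qquad\theta\in\bS.
\]

Suppose that $\Theta_T$ has no zero on $I+i\pi$ for infinitely many $T$. For these $T$, the function $h_T$ is harmonic in a fixed disc centered on $I+i\pi$, and it is symmetric under $b\mapsto2\pi-b$. By Harnack's theorem, a subsequence converges to a harmonic function with the same symmetry. That function equals $\gamma+(a^2-b^2)/2$ on the lower half of the disc, hence on the whole disc. But this expression is not symmetric about $b=\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.dense}]
Suppose that the measure of $P$ vanishes on some interval. By \eqref{e.julia}, there is a bounded open interval $I$ such that $\Im P(z)\le C\Im z$ for $\theta\in Q:=I+i(\pi/2,\pi)$. Fix $T$. The constants below may depend on $T$ and on the realization.

For $\theta\in Q$, formula \eqref{e.julia} also gives
\[
W[\psi_\theta](y,y')=|\psi_\theta(y)|^2\Im F^{-T}_{y,y'}(z)\ge C^{-1}|\psi_\theta(y)|^2(F^{-T}_{y,y'})'(1)\Im z.
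\]
Since $\tilde g_0(-T,\cdot)$ is positive and continuous, $(F^{-T}_{y,y'})'(1)$ is bounded below on the rectangle in (H2). Therefore $\int_0^\sigma|\psi_\theta|^2\le C|\hat c(\theta)|^2$ on $Q$. By \eqref{e.argc},
\[
\ell(\theta)=\hat c(\theta)^{-1}\int_0^\sigma\psi_\theta(y)dy
\]
is holomorphic in $\bS$, and we have just shown that it is bounded on $Q$.

We next check that $\ell$ has real boundary values a.e.\ on $I+i\pi$. Apply Lemma~\ref{l.zeta} at time $-T$. For a.e.\ $s$, as $z=-e^s+i\eps$ and $\eps\downarrow0$, the function $\psi_\theta$ converges uniformly on $[0,1]$ to a real function. Hence both $\int_0^\sigma\psi_\theta$ and
\[
\hat c(\theta)=\int_0^1\sum_{j}\cZ_{0,-T}(0,y+j)z^j\psi_\theta(y)dy
\]
have real limits. The first is a nonzero Pick function of $z$, so its limit is nonzero for a.e.\ $s$. Since $\ell$ is bounded, the limit of $\hat c$ is then nonzero too, and the limit of $\ell$ is real.

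By Schwarz reflection, $\ell$ continues analytically across $I+i\pi$, with real values there. The same is then true of $\ell\Theta_T$. In the upper half of $\bS$, the argument of $\int_0^\sigma\psi_\theta$ lies in $[0,b]$. Together with \eqref{e.argc}, this shows that $\ell\Theta_T$ is zero-free there, with $|\arg(\ell\Theta_T)|\le2\pi$.

The boundary value of $\arg(\ell\Theta_T)$ on $I+i\pi$ is constant between zeros. At each zero it increases by $\pi$ times the multiplicity. So $\ell\Theta_T$, and hence $\Theta_T$, has at most four zeros on $I+i\pi$. This holds for every $T$, and it contradicts Lemma~\ref{l.zeros} applied to five disjoint subintervals of $I$.
\end{proof}

We can now finish both proofs. By Proposition~\ref{p.dense}, $\mu_0$ has full support almost surely. By stationarity, the same holds for $\mu_x$ at each fixed $x$. Since $\mu_x$ is purely atomic, its atoms $s_j$ are dense. The function $\theta\mapsto P_x(e^\theta)$ is unbounded near each $s_j\pm i\pi$, so it cannot be continued across any point of $\partial\bS$. This completes the proof of Theorem~\ref{t.main}.

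By Fubini's theorem, almost surely $\mu_x$ has full support for a.e.\ $x$. By \eqref{e.disint},
\[
|\{s\in I:\zeta_s\in J\}|=\int_J\mu_x(I)dx>0
\]
for all nonempty open intervals $I$ and $J$. Suppose that $\scB_\theta(0,x)$, for some $x\in(0,1)$, could be continued across $I+i\pi$. Then $\kappa_x=1_{\{\zeta\le x\}}$ would agree a.e.\ on $I$ with a continuous function, so it would be a.e.\ constant there. The last display, with $J=(0,x)$ and $J=(x,1)$, excludes this. Together with Lemma~\ref{l.zeta}, this proves Theorem~\ref{t.shock}(ii).

\section{The spacetime white noise}\label{s.white}

Let $R=\delta$. We must verify (H1) and show that $\mu_0$ has full support. The rest of Section~\ref{s.proof} then applies without change.

\subsection{The formula of Corwin, Gu and Sorensen}
Consider continuous functions $h$ with $h(0)=0$ for which $h(x+1)-h(x)$ is constant. For two such functions, define
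\[
\Phi(h_1,h_2)(x)=h_1(x)+\log\int_x^{x+1}e^{h_2-h_1}-\log\int_0^1e^{h_2-h_1}.
\]
The main result of \cite[Section 1.3]{CGS24} is as follows. Let $h_1,\dots,h_n$ be independent standard Brownian bridges with slopes $\theta_1,\dots,\theta_n\in\R$. Then $(\scB_{\theta_j}(0,\cdot))_{j\le n}$ has the law of
\[
\big(h_1,\ \Phi(h_1,h_2),\ \Phi(h_1,\Phi(h_2,h_3)),\ \dots\big).
\]
Apply this to $(0,\theta_1,\dots,\theta_n)$ and to $(\theta_1,\dots,\theta_n)$. If $\B$ is a periodic standard Brownian bridge independent of $\xi$, we obtain, jointly in rational $\theta$,
\[
\scB_\theta(0,\cdot)-\scB_0(0,\cdot)\law\Phi(\B,\scB_\theta(0,\cdot))-\B.
\]
The right side is $C^1$, with derivative
\[
\frac{(e^\theta-1)e^{\scB_\theta(0,x)-\B(x)}}{\int_x^{x+1}e^{\scB_\theta(0,y)-\B(y)}dy}.
\]
This proves (H1), so Sections~\ref{s.der} and \ref{s.pp} apply. By analyticity, it also gives
\begin{equation}\label{e.darboux}
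\{P_0(z)\}_z\law\Big\{\frac{z-1}{\bar F(z)}\Big\}_z,\qquad\bar F(z)=\int_0^1F_y(z)e^{-\B(y)}dy.
\end{equation}

\subsection{Proof of Theorem~\ref{t.white}}

\begin{lemma}\label{l.whiteH2}
For the white noise, (H2) holds with $P=F_{1/2}$.
\end{lemma}

\begin{proof}
Fix $T$ and $\theta$. The function $\psi_\theta$ is independent of the noise on $[-T,0]$. Apply Lemma~\ref{l.max} to $\psi_\theta$ and a spatial mollification of that noise, and restrict the integral in \eqref{e.wedge} to a rational rectangle $U\subset\cO$. By (Z3), the mollified kernels $\cK^\delta$ converge in $L^1(\PP)$ to the continuous kernel $\cK$ given by \eqref{e.defK}. Passing to the limit and using \eqref{e.evolve}, we get $\cK\ge0$ and
\[
|\hat c(\theta)|^2\Im F_{1/2}(z)\ge\int_U\cK_{0,-T}(0,\tfrac12;y,y')W[\psi_\theta](y,y')dydy'.
\]
By continuity, this holds almost surely for all $\theta$ with $0<b<\pi$. It remains to show that $K:=\cK_{0,-T}(0,\frac12;0,\frac12)$ is almost surely positive.

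By the Feynman--Kac formula, its mollified version $K^\delta$ is the partition function of two Brownian bridges restricted to stay in $\cO$. The mollified covariance is nonnegative. Hence $\EE K^\delta$ is at least the corresponding Dirichlet heat kernel without noise, and so $\EE K>0$.

The same formula shows that adding a bounded smooth function $h$ to $\xi$ changes $K^\delta$ by a factor between $e^{-2T\sup|h|}$ and $e^{2T\sup|h|}$. This bound passes to $K$, since the shift gives an equivalent law. Thus the event $\{K=0\}$ is invariant, up to null sets, under a dense subspace of Cameron--Martin shifts. By the Gaussian zero-one law \cite[Section 2.5]{Bog98}, its probability is $0$ or $1$. Since $\EE K>0$, it is $0$.
\end{proof}

By Proposition~\ref{p.dense}, the measure $\rho_{1/2}$ of $F_{1/2}$ almost surely charges every interval. Suppose that the measure of $(z-1)/\bar F$ vanishes on an interval. Then $\bar F$ continues meromorphically, with real values, across the corresponding part of the negative axis. So the measure of $\bar F$, which is $\int_0^1\rho_y\,e^{-\B(y)}dy$, vanishes on an open subinterval $J$. Hence $\rho_y(J)=0$ for a.e.\ $y$. By vague continuity in $y$, $\rho_{1/2}(J)=0$, which has probability zero.

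By \eqref{e.darboux}, $\mu_0$ therefore has full support almost surely. The last two paragraphs of Section~\ref{s.dense} now apply, and Theorem~\ref{t.white} is proved.

\appendix
\section{Stochastic heat equation with periodic noise}

We use the following standard properties of the propagator. They come from the Feynman--Kac formula for smooth noise and from the chaos expansion for white noise; see \cite{BC95}, \cite[Lemma 4.1]{GK21} and \cite[Section 7]{CGS24}.
\begin{itemize}
\item[(Z1)] Almost surely, $\cZ_{t,r}$ is continuous and positive, satisfies the Chapman--Kolmogorov equation, and obeys $\cZ_{t,r}(x+1,y+1)=\cZ_{t,r}(x,y)$. Propagators over disjoint time intervals are independent. Their joint law is invariant under spacetime translations, and the law of each $\cZ_{t,r}$ is invariant under transposition. For $a\in\R$, jointly in all variables,
\[
\big\{e^{a(y-x)+a^2(t-r)/2}\cZ_{t,r}(x-at,y-ar)\big\}\law\{\cZ_{t,r}(x,y)\}.
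\]
\item[(Z2)] For fixed $t>r$, both $M(\G_{t,r})$ and $1/m(\G_{t,r})$ have all moments.
\item[(Z3)] For the white noise, let $\cZ^\delta$ be the propagator of its spatial mollification by a smooth nonnegative approximate identity. Then $\cZ^\delta_{t,r}(x,y)\to\cZ_{t,r}(x,y)$ in $L^2(\PP)$, and $\EE\cZ^\delta_{t,r}(x,y)^2\le C_{t-r}\,q_{t-r}(x-y)^2$ uniformly in $\delta$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{l.basic}]
Inserting the last identity of (Z1) into \eqref{e.defG} gives \eqref{e.shear}, at first for real $\theta$, where all terms are positive. In particular, the law of $M_a:=\sup\G^a_{t,r}$ does not depend on $a\in\R$.

Put $n=t-r$ and keep only the $j$th term in the series for $\G^{j/n}_{t,r}$. This gives
\[
\cZ_{t,r}(x,y+j)\le M_{j/n}\,e^{-j^2/(2n)+|j|/n},\qquad x,y\in[0,1].
\]
Hence \eqref{e.defG} converges locally uniformly in $\theta\in\C$. The bound in (a) holds with $\Xi=\sum_j(1+j^2)^{-1}M_{j/n}$, which has all moments by (Z2). Part (b) follows for all $\theta$, and the composition rule follows from (Z1). For \eqref{e.ratio}, bound the first and last factors of $\G^0_{t,t-1}\G^0_{t-1,r+1}\G^0_{r+1,r}$ by their maxima and by their minima.

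For (c), we argue as in \cite{Ros22}. By Birkhoff's theorem \cite{Bir57}, a positive kernel $G$ maps all nonzero positive measures into a set of diameter at most $2\log(\max G/\min G)$ in Hilbert's projective metric. It contracts that metric by a factor of at most $\tanh(\frac12\log(\max G/\min G))$.

For $\G^\theta_{j,j-1}$, take the supremum of this factor over $\theta$ in a compact real interval. The resulting random variables are i.i.d.\ in $j$ and strictly less than $1$, so their products tend to $0$ almost surely. The images of the positive measures under $\G^\theta_{t,-T}$ are nested in $T$. They therefore shrink to a single ray, uniformly for $\theta$ in the interval. Taking Lebesgue measure as the initial data, which corresponds to $u(-T,\cdot)=\theta$, identifies this ray with that of $\exp(\scB_\theta(t,x)-\theta x)$.
\end{proof}

\end{document}
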